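# A Schwarz lemma for the asymptotic Plateau problem in Cartan–Hadamard manifolds.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's solution of Labourie's asymptotic Plateau problem, in every dimension and for every Cartan–Hadamard manifold of pinched curvature, and we deduce his dynamical stability theorem. Uniqueness, non-existence and the upper $C^0$ estimate all follow from one Schwarz lemma for support functions. Existence is obtained directly from classical elliptic estimates.

## 1 - Introduction.

**1.1 - The laminated Plateau problem.** Throughout, $X$ is a Cartan–Hadamard manifold of dimension $d+1\geq3$ whose sectional curvatures lie in $[-K,-1]$. We write $SX$ for its unit sphere bundle and $\mathrm{Hor}:SX\to\partial_\infty X$ for the map sending a vector to the end-point of its geodesic ray. Fix $0<k<1$ and set, for every symmetric matrix $A$,
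$$\lambda:=k\tan(\pi/2d),\qquad\theta:=(d-1)\pi/2,\qquad\Theta(A):=\mathrm{Tr}\arctan(A/\lambda).$$

An immersed hypersurface $e:Y\to X$, with unit normal $\nu$ and shape operator $A=\nabla\nu$, is **infinitesimally strictly convex** (ISC) if $A>0$, and **quasicomplete** if $\mathrm I+\mathrm{III}$ is complete. It has special lagrangian curvature $k$ if $\Theta(A)=\theta$, which for $d=2$ reads $\det A=k^2$. A **$k$-hypersurface** is one with all three properties. A **tube** is a covering of the unit normal bundle of a complete geodesic.

Let $\overline{\mathcal S}_k(X)$ be the space of pointed immersions $(Y,\nu,y)$ in $SX$ which are tubes or normal fields of $k$-hypersurfaces, taken up to reparametrisation, with the Cheeger–Gromov topology. It is laminated, the leaves being obtained by moving $y$. Define $\Phi(Y,\nu,y):=\mathrm{Hor}(\nu(y))$.

**Theorem 1.1.1, Dynamical stability (Smith [17])**

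*Let $(X',k')$ satisfy the same hypotheses as $(X,k)$. For every homeomorphism $\psi:\partial_\infty X\to\partial_\infty X'$, exactly one leaf-preserving homeomorphism $\Psi:\overline{\mathcal S}_k(X)\to\overline{\mathcal S}_{k'}(X')$ satisfies $\Phi\circ\Psi=\psi\circ\Phi$. It sends tubes to tubes.*

**1.2 - The asymptotic Plateau problem.** Stability rests on the following result, which is our main concern. An **asymptotic Plateau problem**, or simply a **problem**, is a local homeomorphism $\phi:Y\to\partial_\infty X$ from a connected topological manifold. It is of **finite type** $m$ if it is a covering of the complement of $m$ points. A $k$-hypersurface $e:Y\to X$ **solves** it if $\mathrm{Hor}\circ\nu=\phi$, the smooth structure of $Y$ being that induced by $e$.

**Theorem 1.2.1, Existence, non-existence and uniqueness (Smith [17])**

*A problem of finite type $0$, $1$ or $2$ is solved by no $k$-hypersurface. Every other problem is solved by exactly one.*

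**Remark 1.2.1.** The proofs of Theorems 1.2.1 and 1.1.1 are completed in Sections 4.4 and 4.5 respectively.

Labourie posed this problem and solved it in part, for $d=2$, in [13]. Smith's general solution develops a theory of Cartan–Hadamard ends and ideal convex cobordisms, and uses Anderson's convex sets [2] and Omori's maximum principle. It also imports three substantial results: the compactness theory of [12] and [15], the solution of the compact Plateau problem in [16], and the non-existence theorem of [13]. The proof given here quotes none of these. It establishes directly the special cases that it needs.

**1.3 - Summary and sources.**

**Chapter 2:** We encode a locally convex hypersurface by its horospherical support function on $Y$, and we prove a Schwarz lemma for such functions in the spirit of Ahlfors [1] and Yau [19]. Two solutions are then compared as functions, so that neither has to be embedded in the end of the other. Support functions are classical in hyperbolic space (see [8]), and our barrier uses the smoothing of Anderson–Schoen [3]. Lemmas 2.1.1 and 2.2.1 are weak forms of the estimates of Section 3.2 of [17]. Section 2.3 retains the idea behind the $C^0$ estimate of that paper, which goes back to Kulkarni–Pinkall [11].

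**Chapter 3:** We show that, because $k<1$, the parallel hypersurfaces of a solution satisfy a *supercritical* special lagrangian equation. Their curvature is automatically bounded, so compactness follows from the Evans–Krylov theorem. This is a geometric form of the Lewy rotation used by Yuan [20]. Degeneration is controlled by a Jacobi inequality like those of [6] and [14].

**Chapter 4:** We solve the compact Plateau problem with boundary on a sphere by the continuity method, as Labourie does for surfaces, and we pass to the limit. The boundary estimate adapts arguments of Caffarelli–Nirenberg–Spruck [5] and Trudinger [18].

Besides comparison geometry [4] and standard linear elliptic theory, we use the following facts.

**(E1)** (Evans–Krylov and Schauder; [9, Chapter 17], [10].) Consider a smooth equation $F(x,v,Dv,D^2v)=0$ which is uniformly elliptic and concave on a convex set containing the values of $D^2v$. A $C^2$ bound for a smooth solution $v$ yields local bounds for all its derivatives, in the interior and up to any smooth boundary portion carrying smooth Dirichlet data.

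**(E2)** (Weak Harnack inequality; [9, Theorem 9.22].) Let $q\geq0$ satisfy $a^{ij}q_{ij}+b^iq_i\leq Cq$ on a disc, with $(a^{ij})$ uniformly elliptic and $b$ bounded. Then, on the disc of half the radius, $\|q\|_{L^p}\leq C'\inf q$, for uniform $p,C'>0$.

**(E3)** ([21]; [7, Lemma 2.1 and Corollary 2.3].) For $\epsilon>0$, the set of symmetric matrices $\{\Theta\geq(d-2)\pi/2+\epsilon\}$ is convex, and $-\exp(-a\Theta)$ is concave on it for large $a$.

## 2 - Fronts, support functions and uniqueness.

**2.1 - Special lagrangian curvature.** If $A$ has eigenvalues $\kappa_i$, its **angles** are $\alpha_i:=\mathrm{arccot}(\kappa_i/\lambda)\in\,]0,\pi[$. Thus $\Theta(A)=\theta$ if and only if $\sum\alpha_i=\pi/2$, and $\Theta(A)\geq\theta$ forces $A>0$. The matrix $P:=\lambda^2(\lambda^2+A^2)^{-1}$ has eigenvalues $P_i=\sin^2\alpha_i$ and, in an eigenbasis,
$$D\Theta(A)B=\lambda^{-1}\mathrm{Tr}(PB),\qquad D^2\Theta(A)(B,B)=-2\lambda^{-3}\sum_{i,j}\kappa_iP_iP_jB_{ij}^2.\tag{2.1}$$

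**Lemma 2.1.1**

*If $\alpha_1,\dots,\alpha_d\geq0$ have sum $\pi/2$, then $\tau:=\sum\sin^2\alpha_i$ satisfies*
$$\tau\geq d\sin^2(\pi/2d),\qquad\lambda^2\sum\cos^2\alpha_i\leq k^2\tau,\qquad\lambda\sum\sin\alpha_i\cos\alpha_i\leq k\tau.$$
*In particular, whenever $\Theta(A)=\theta$,*
$$\mathrm{Tr}P\geq d\sin^2(\pi/2d),\qquad\mathrm{Tr}(PA^2)\leq k^2\,\mathrm{Tr}P,\qquad\mathrm{Tr}(PA)\leq k\,\mathrm{Tr}P.\tag{2.2}$$

**Proof:** Since $\sin^2a+\sin^2b=1-\cos(a+b)\cos(a-b)$, replacing two angles by their mean does not increase $\tau$. Iterating gives the first inequality. The second follows since $\sum\cos^2\alpha_i=d-\tau$, and the third by Cauchy–Schwarz. $\square$

**2.2 - Fronts.** Let $g_t$ denote the geodesic flow. Fix $o\in X$, let $r$ be the distance to $o$, and give $\partial_\infty X$ the round metric of $S_oX$. For $z\in\partial_\infty X$, let $p_\rho(z)$ be the point of the sphere $S_\rho:=\{r=\rho\}$ in the direction of $z$, and let $b_z:=\lim(d(\cdot,p_\rho(z))-\rho)$ be the Busemann function. Triangle comparison gives the following.

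**(H1)** If the angle at $x$ between $o$ and $z$ is at least $\epsilon$, then $-b_z(x)\geq r(x)-C(\epsilon)$.

**(H2)** If $z_j\to z$ and $b_{z_j}(x_j)\to-\infty$, then $x_j\to z$.

A **morphism** of problems is a continuous map commuting with the maps to $\partial_\infty X$. By connectedness, it is determined by its value at one point. A connected open set $W\ni\phi(y)$ **lifts through** $y$ if $\phi$ has a continuous section over $W$ passing through $y$.

For a compact convex set $\Omega\subseteq X$, let $N\Omega$ be its set of outward unit normals. Recall that $\mathrm{Hor}:N\Omega\to\partial_\infty X$ is a homeomorphism, that the normal rays foliate $X\setminus\Omega$, and that the distance $d_\Omega$ is convex, and $C^1$ outside $\Omega$.

A **front** over $(Y,\phi)$ is a continuous map $\nu:Y\to SX$, with $\mathrm{Hor}\circ\nu=\phi$, which locally takes values in some $N\Omega$. Normal fields of ISC hypersurfaces are fronts. We write $e(y,t):=\mathrm{Exp}(t\nu(y))$ and $e(y):=e(y,0)$. The **support function** of $\nu$ is
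$$u(y):=-b_{\phi(y)}(e(y)).$$
Locally $u=-\min_\Omega b_\phi$. The front $g_t\nu$ has support function $u+t$.

The **end** of $\nu$ is $E:=Y\times\,]0,\infty[$, with the metric that makes $e$ a local isometry. Its height $h(y,t):=t$ is locally $d_\Omega$, and is therefore convex. Let $d_\nu$ be the length metric induced on $Y$ by the **first level** $\{h=1\}$. We call $\nu$ **complete** when $d_\nu$ is. By comparison,
$$\text{over }\{h\geq1\},\text{ the projection }E\to(Y,d_\nu)\text{ multiplies lengths by at most }1/\cosh(h-1).\tag{2.3}$$

We call $\nu$ **smooth** when the levels of $h$ are. Their shape operators then satisfy
$$\dot A=\mathcal R-A^2,\qquad1\leq\mathcal R\leq K,\qquad\tanh t\leq A(t)\leq\sqrt K\coth(\sqrt Kt),\tag{2.4}$$
where $\mathcal R$ is the Jacobi curvature operator. In this case (2.3) also holds over $\{h\geq\delta\}$, with factor $C_\delta\exp(-h)$. Since $A(1)$ is bounded and $g_1$ is bi-Lipschitz for the Sasaki metric, an ISC hypersurface is quasicomplete exactly when its front is complete.

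A **$k$-front** is either the normal field of a hypersurface with $\Theta(A)=\theta$, or a **tubular** front, that is, one with values in the unit normal bundle of a complete geodesic. Completeness is not assumed. In both cases $\Theta(A(t))\to\theta$ as $t\to0$. Since $\mathrm{Hor}$ identifies the normal bundle of a geodesic with the complement of its end-points, a problem carries a complete tubular front if and only if it is of finite type $2$.

**Lemma 2.2.1**

*There exists $c=c(d,k)>0$ such that, for every smooth front with $\lim_{t\to0}\Theta(A(t))\geq\theta$, we have $\Theta(A(t))\geq\theta+c\min(t,1)$.*

**Proof:** By (2.1) and (2.4), $\lambda\dot\Theta\geq\sum(\sin^2\alpha_i-\lambda^2\cos^2\alpha_i)$. The right side is continuous on $[0,\pi/2]^d$, and by Lemma 2.1.1 it is positive where $\sum\alpha_i=\pi/2$. Hence, for some $c>0$, $\dot\Theta\geq c$ whenever $|\Theta-\theta|\leq c$. $\square$

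**2.3 - Shadows.** The **shadow** of a point $y$ of a front is the connected open set
$$D(y):=\{\mathrm{Hor}(\xi)\mid\xi\in S_{e(y,1)}X,\ \langle\xi,g_1\nu(y)\rangle>1/2\}.$$

**Lemma 2.3.1**

*If the closed $d_\nu$-ball of radius $4$ about $y$ is compact, then $D(y)$ lifts through $y$ into this ball. Conversely, a smooth front is complete if $D(y)$ lifts through $y$ for every $y$.*

**Proof:** Consider the geodesic of $E$ leaving $(y,1)$ in a direction $\xi$ as above. By convexity, $h\geq1+s/2$ at time $s$. By (2.3), its projection to $Y$ has length at most $\int_0^\infty ds/\cosh(s/2)=\pi$. The geodesic therefore exists for all time, and its projection converges, uniformly in $\xi$, to a point above $\mathrm{Hor}(\xi)$. This defines the lift.

Conversely, along a path of finite $d_\nu$-length, $g_1\nu$ converges to some $\xi$, since $A(1)$ is bounded. For a sufficiently late point $y$ of the path, $D(y)$ contains a closed ball about $\mathrm{Hor}(\xi)$ which contains the image under $\phi$ of the rest of the path. Lifting this ball shows that the path converges. $\square$

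**Lemma 2.3.2**

*(1) Let $\nu_j$ be fronts over problems $Y_j$ not of finite type $0$. Suppose that $D(y_j)$ and a fixed open ball $B$ both lift through $y_j\in Y_j$, that $u_j(y_j)$ is bounded above, and that $e_j(y_j)\to\zeta\in\partial_\infty X$. Then $D(y_j)$ eventually contains each compact subset of $\partial_\infty X\setminus\{\zeta\}$, and $\zeta\notin B$.*

*(2) A problem to which $\partial_\infty X\setminus\{\zeta\}$ lifts is of finite type $0$ or $1$.*

**Proof:** (1) Let $x_j:=e_j(y_j,1)$. By (H1), the angle at $x_j$ between $o$ and $\phi_j(y_j)$ tends to zero. By (H1) and (H2), so does the angle between $o$ and $z$, locally uniformly in $z\neq\zeta$. This proves the first claim. If $\zeta\in B$, then $B$ and $D(y_j)$ eventually cover the sphere, so that their intersection is connected, by Mayer–Vietoris. The two lifts then form a global section, and $Y_j$ is of finite type $0$, contrary to hypothesis.

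(2) If the image of the lift is closed, then it is all of $Y$. Otherwise, it has a boundary point, necessarily above $\zeta$. The local inverse of $\phi$ at this point agrees with the lift on a punctured ball, which is connected, and we again obtain a global section. $\square$

**2.4 - The Schwarz lemma.** Busemann functions need not depend differentiably on $z$. We therefore apply the maximum principle on large spheres.

**Lemma 2.4.1**

*Let $\nu$ and $\nu'$ be smooth fronts over $(Y,\phi)$. Suppose that the maximum $s$ of $u-u'$ over a compact set $Z$ is positive and is not attained on $\partial Z$. Then, at some maximum point, $\nu=g_s\nu'$ and $A(t)\geq A'(t+s)$ for all $t>0$.*

**Proof:** Suppose that $\nu$ takes values in $N\Omega$ near $y$. As $\rho\to\infty$, the quantity $u_\rho(y):=\rho-d_\Omega(p_\rho(\phi(y)))$ tends to $u(y)$, and the end-point of the normal ray of $\Omega$ through $p_\rho(\phi(y))$ tends to $\phi(y)$, both uniformly. For large $\rho$, this ray thus belongs to the front, with parameter close to $y$. Hence $u_\rho$ does not depend on the choice of $\Omega$ from a finite cover, and is well defined on $Z$. Define $u'_\rho$ likewise.

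For large $\rho$, the maximum $s_\rho$ of $u_\rho-u'_\rho$ is attained in the interior of $Z$. This gives a local maximum of $d_{\Omega'}-d_\Omega$ on $S_\rho$. There the two gradients are outward-pointing unit vectors with the same tangential part, so they coincide. It follows that $\nu(y_\rho)=g_{s_\rho}\nu'(y_\rho)$, for some $y_\rho$ close to the maximum point, and that $\mathrm{Hess}\,d_{\Omega'}\leq\mathrm{Hess}\,d_\Omega$ on $TS_\rho$. Both hessians annihilate the common gradient, so $A(t)\geq A'(t+s_\rho)$ at $y_\rho$ for one value of $t$.

The difference $\Delta$ of two solutions of the Riccati equation (2.4) satisfies $\dot\Delta=-M\Delta-\Delta M$, where $M$ is their mean. Its signature is therefore constant, and the inequality holds for all $t>0$. Now let $\rho\to\infty$ along a subsequence. $\square$

**Theorem 2.4.2, Schwarz lemma**

*For $0<\delta<1$, there exists $R=R(d,K,k,\delta)$ with the following property. Over a problem $(Y,\phi)$, let $\nu$ be a $k$-front, and let $\nu'$ be a $k$-front or the outward normal field of a portion of a geodesic sphere. If the closed $d_{\nu'}$-ball of radius $R$ about $y_0$ is compact, then*
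$$u(y_0)\leq u'(y_0)+3\delta.$$

**Proof:** We bend a level of $\nu'$ slowly out to infinity. We work in the end $E'$ of $\nu'$, over the region where $h\geq2\delta$ and $d_{\nu'}(y_0,y)\leq R/2$. Constants depend only on $d,K,k,\delta$, and $R$ is large.

Let $f(y,t):=\max(4d_{\nu'}(y_0,y)/R-1,0)$. By the smooth form of (2.3), $\mathrm{Exp}$ maps the $\delta$-ball at each point of our region onto an isometric copy of a ball of $X$, on which $f$ oscillates by $O(\exp(-h)/R)$. For a cut-off function $\chi\geq0$, equal to $1$ near $0$ and supported in $[0,\delta[$, set
$$\tilde f(p):=\int\chi(d(p,q))f(q)\,dq\Big/\int\chi(d(p,q))\,dq.$$
The curvature bounds control the volumes of these balls and two derivatives of the kernel. Subtracting the constant $f(p)$ before differentiating, we obtain
$$|\tilde f-f|+|\nabla\tilde f|+|\mathrm{Hess}\,\tilde f|=O(\exp(-h)/R).$$
The function $w:=\exp(-h)+\tilde f$ thus satisfies
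$$-\exp(h)\nabla w=\nabla h+O(1/R),\qquad-\exp(h)\,\mathrm{Hess}\,w=\mathrm{Hess}\,h-dh^2+O(1/R).\tag{2.5}$$

Above each $y$, $w$ decreases strictly from a value of at least $\exp(-2\delta)$ to the limit $f(y)$. Hence $\Sigma:=\{w=\exp(-3\delta)\}$ is a graph over the relatively compact set $\{f<\exp(-3\delta)\}$, whose height tends to infinity at the boundary. Near $y_0$, it coincides with the level $\{h=3\delta\}$. Let $N$ be its upward normal. By (2.4), (2.5) and Lemma 2.2.1, $\Sigma$ satisfies $\Theta>\theta$, so that $N$ is a front. As $h\to\infty$ in $\Sigma$, $r$ tends to infinity and the direction of $o$ approaches $-\nabla h$. By (H1), the support function $u_N$ then tends to $+\infty$.

As in Lemma 2.3.1, the geodesics of $E'$ tangent to $N$ project to paths of length $O(1)$. Their limits define a morphism $m:(\Sigma,\mathrm{Hor}\circ N)\to(Y,\phi)$ with relatively compact image, and $m(y_0,3\delta)=y_0$. Consequently $u\circ m-u_N$ tends to $-\infty$ at infinity, and attains a maximum $s$. If $s>0$, then Lemma 2.4.1, applied to $\nu\circ m$ and $N$, gives a point where $\Theta(A(t))\geq\Theta(A_N(t+s))$. As $t\to0$, Lemma 2.2.1 yields $\theta>\theta$. Hence $u\circ m\leq u_N$, and it remains to evaluate at $(y_0,3\delta)$. $\square$

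Taking $\nu'$ normal to a large sphere $S_\rho$, for which $u'=\rho$, we obtain the following.

**Corollary 2.4.3**

*Let $B'$ be a compact subset of an open ball $B\subseteq\partial_\infty X$. There exists $C$ such that every $k$-front satisfies $u(y)\leq C$ whenever $\phi(y)\in B'$ and $B$ lifts through $y$.*

**2.5 - Uniqueness and non-existence.**

**Theorem 2.5.1**

*A problem carries at most one complete $k$-front, and carries none if it is of finite type $0$ or $1$.*

**Proof:** By Theorem 2.4.2, two complete $k$-fronts $\nu$ and $\nu'$ have the same support function $u$. Fix $y$, let $x:=e(y,1)$, and let $\mu$ be the front with values in $S_xX$. For $y'$ near $y$,
$$u_\mu(y')=-b_{\phi(y')}(x)\leq1-b_{\phi(y')}(e(y))\leq1+u(y'),$$
with equality throughout only at $y'=y$. Lemma 2.4.1, applied to $\mu$ and $\nu'$, gives $g_1\nu'(y)=\mu(y)=g_1\nu(y)$. Hence $\nu=\nu'$.

Now let $\nu$ be a $k$-front over $\partial_\infty X\setminus\{\zeta\}$. Fix $z\neq\zeta$, and take $\delta$ and $R$ as in Theorem 2.4.2. Consider the sphere of radius $R$ about a point $x$ of the geodesic from $z$ to $\zeta$. On its first level, the points corresponding to $z$ and $\zeta$ are more than $R$ apart. Hence $u(z)\leq R-b_z(x)+3\delta$. The right side tends to $-\infty$ as $x\to\zeta$, a contradiction. $\square$

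## 3 - Compactness.

**3.1 - Differential inequalities.** On a hypersurface with $\Theta(A)=\theta$, let
$$Lf:=\mathrm{Tr}(P\,\mathrm{Hess}f),\qquad Q:=\mathrm{Tr}(\lambda^2+A^2)=\lambda^2\sum\sin^{-2}\alpha_i.$$
From now on, constants may depend on a compact subset of $X$ containing the points under consideration.

**Lemma 3.1.1**

*(1) If $w$ is a function on $X$ with $\mathrm{Hess}\,w>k|\nabla w|$, then $L(w\circ e)\geq c(w)>0$. This applies to $w=\cosh d(x,\cdot)$, for every $x$.*

*(2) For every function $F$ on $SX$, $|L(F\circ\nu)|\leq C\|F\|_{C^2}$.*

*(3) $L\log Q\geq-C$ and $LQ^{-1/4}\leq CQ^{-1/4}$.*

**Proof:** Since $L(w\circ e)=\mathrm{Tr}(P\,\mathrm{Hess}\,w)-\langle\nabla w,\nu\rangle\mathrm{Tr}(PA)$, (1) follows from (2.2).

Diagonalise $A$ at a point and write $a_{ijm}:=(\nabla_mA)_{ij}$. By the Codazzi equation, this is symmetric up to $O(1)$. Differentiating $\Theta(A)=\theta$ gives $\sum_iP_ia_{iij}=0$, so that $\sum_iP_ia_{iji}=O(1)$. The $(i,i)$ entry of $\mathrm{Hess}(F\circ\nu)$ is the vertical derivative of $F$ along $(a_{iji})_j$, plus $O(1+\kappa_i^2)\|F\|_{C^2}$. As $P_i(1+\kappa_i^2)$ is bounded, (2) follows.

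Differentiating the equation twice and using (2.1) gives the first identity below. The second is Simons' identity.
$$\sum_iP_i\nabla_m\nabla_mA_{ii}=2\lambda^{-2}\sum_{i,j}\kappa_iP_iP_ja_{ijm}^2,$$
$$\nabla_i\nabla_iA_{mm}=\nabla_m\nabla_mA_{ii}+\kappa_i\kappa_m^2-\kappa_i^2\kappa_m+O(1+|A|).$$
On the right of the first, keep only the terms with $i=m$. Using $\kappa_i>0$, $P_i\kappa_i^2=\lambda^2\cos^2\alpha_i$ and $a_{mjm}=a_{mmj}+O(1)$, we find
$$\tfrac12LQ\geq\sum_{j,m}P_j\left(a_{mmj}^2+2\cos^2\alpha_m\,a_{mjm}^2\right)-CQ\geq\tfrac52\sum_{j,m}P_j\cos^2\alpha_m\,a_{mmj}^2-CQ.$$
Since $\sum\kappa_m^2/\cos^2\alpha_m=Q$, Cauchy–Schwarz gives $(\nabla_jQ)^2\leq4Q\sum_m\cos^2\alpha_m\,a_{mmj}^2$. Hence
$$LQ\geq\tfrac54Q^{-1}\sum_jP_j(\nabla_jQ)^2-CQ,$$
which implies (3). $\square$

**3.2 - The equation of the first level.**

**Lemma 3.2.1**

*Suppose that part of the first level of a hypersurface with $\Theta(A)=\theta$ is, in a fixed chart, the graph of a function $v$ over a disc. Then all derivatives of $v$ are bounded in the interior in terms of its $C^2$ norm.*

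**Proof:** Write the hessian of the distance function of $X$ at $(e(y),e(y,1))$, restricted to the directions normal to the geodesic, as $\begin{pmatrix}S&J\\J^t&S'\end{pmatrix}$. These blocks are smooth functions of $g_1\nu(y)$, and thus of $(x,v,Dv)$. By comparison, $S\geq1$ and $J$ is invertible. Since $h$ is locally the minimum of the distance over the hypersurface,
$$A(1)=S'-J^t(A+S)^{-1}J.$$
Set $T:=(\lambda^2+S^2)^{1/2}$ and $M:=S-T(A+S)^{-1}T$. Then $M=M_0+H^tA(1)H$, where $M_0$ and the invertible matrix $H$ are smooth functions of $(x,v,Dv)$. Multiplying out shows that
$$\lambda+iM=T(S+i\lambda)^{-1}(\lambda+iA)(A+S)^{-1}T.$$
Taking arguments of determinants gives $\Theta(M)=\Theta(A)+\Theta(S)-d\pi/2$. No multiple of $2\pi$ appears, since the identity holds for scalar matrices and the positive pairs $(A,S)$ form a connected set. Therefore
$$\Theta(M)=\Theta(S)-\pi/2\geq\Theta(\mathrm{Id})-\pi/2>\Theta(k\,\mathrm{Id})-\pi/2=(d-2)\pi/2.$$
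Now $M$ is affine in $D^2v$, and the equation $\Theta(M)=\Theta(S)-\pi/2$ is uniformly elliptic because $D^2v$ is bounded. By (E3), on small discs it is equivalent to a concave equation, and (E1) applies. $\square$

**3.3 - Limits of $k$-fronts.** We say that problems $Y_j$ **eventually contain** a problem $Y$ when we are given open sets $U_j\subseteq Y$, containing any given compact set for large $j$, and injective morphisms $U_j\to Y_j$. We identify $U_j$ with its image.

**Theorem 3.3.1**

*Let $\nu_j$ be $k$-fronts over problems $Y_j$ which eventually contain $Y$. Suppose that, for each $y\in Y$, $e_j(y)$ is bounded and the closed unit $d_{\nu_j}$-ball about $y$ is eventually compact. Then a subsequence converges locally uniformly to a $k$-front over $Y$, the first levels converging smoothly as local graphs.*

**Proof:** If infinitely many $\nu_j$ are tubular, it suffices to make their geodesics converge. We therefore suppose that none is.

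Fix $y\in Y$. Every subsequence has a further subsequence along which $\nu_j(y)$ converges. By (2.4), the first levels near $y$ are then graphs over a fixed disc, bounded in $C^2$. By Lemma 3.2.1, their normals $N_j$ subconverge smoothly to the normal $N$ of an ISC graph. On a smaller disc, $\mathrm{Hor}\circ N_j$ are open embeddings converging to the open embedding $\mathrm{Hor}\circ N$. Thus $g_1\nu_j=N_j\circ(\mathrm{Hor}\circ N_j)^{-1}\circ\phi$ converges uniformly near $y$. It follows that $(\nu_j)$ is equicontinuous at every point. By Arzelà–Ascoli, a subsequence converges as stated to a smooth legendrian immersion $\nu:Y\to SX$ with $\mathrm{Hor}\circ\nu=\phi$.

Each tangent space of $\nu$, being a limit of those of $\nu_j$, is spanned by vectors with horizontal and vertical parts $(\sin\alpha_i\,v_i,\ \lambda\cos\alpha_i\,v_i)$. Here the $v_i$ are orthonormal, $\alpha_i\geq0$ and $\sum\alpha_i=\pi/2$. The functions $Q_j^{-1/4}$ thus converge to a continuous function $q$, which vanishes exactly where $e$ is not an immersion.

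In the graph coordinates, the operators $L_j$ are uniformly elliptic, since their principal parts are the inverses of the metrics $\mathrm I+\lambda^{-2}\mathrm{III}$. Their first order coefficients are bounded, by Lemma 3.1.1(2) applied to the coordinate functions. By Lemma 3.1.1(3) and (E2), the zero set of $q$ is open. If it is empty, then $e$ is an immersion with $\Theta(A)=\theta$, and we are done.

Otherwise $q\equiv0$. Consider an open set on which $e$ has constant rank $m<d$. There $\nu$ locally parametrises an open subset of the unit normal bundle of an $m$-dimensional submanifold. Its angles are $0$, repeated $d-m$ times, and those of the shape operator $A_\xi$ of this submanifold. Hence $\Theta(A_\xi)=(m-1)\pi/2$ for an open set of $\xi$ in a connected normal sphere. The left side is analytic and odd in $\xi$, so $m=1$ and $A_\xi=0$. The angles therefore equal $(\pi/2,0,\dots,0)$ on a dense set, and hence everywhere. Thus $e$ has rank $1$ everywhere and maps into a geodesic, so that $\nu$ is tubular. $\square$

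## 4 - Existence and stability.

**4.1 - Creases.** Let $Y$ be a connected, non-compact, oriented smooth manifold, and let $Z\subseteq Y$ be a compact connected domain with smooth boundary $\Gamma$. A **pair** consists of ISC immersions $e:Z\to X$ and $f:Y\to X$ which agree on $\Gamma$, and whose respective normals $\nu$ and $n$ are compatible with the orientation. If $\eta$ and $\eta_f$ are their inward unit conormals along $\Gamma$, then, for some angle $\beta$,
$$\nu=\cos\beta\,n+\sin\beta\,\eta_f,\qquad n=\cos\beta\,\nu-\sin\beta\,\eta.\tag{4.1}$$
We call the pair **convex** if $0<\beta<\pi$.

Cut $Y$ along $\Gamma$ and insert $\Gamma\times[0,1]$. Call the result $Y^+$, and let $Z^+:=Z\cup(\Gamma\times[0,1])$. Extend $\nu$ to $Y^+$ by rotating it back to $n$ through the angle $\beta$ along each **crease** $\{p\}\times[0,1]$, and by setting $\nu:=n$ outside $Z^+$. For a convex pair, $\nu$ is a front over $(Y^+,\mathrm{Hor}\circ\nu)$. Indeed, near a crease it parametrises the normals of the intersection of two convex sets, bounded locally by $f$ and by an extension of $e$.

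**Lemma 4.1.1**

*Let $(e_t,f_t)_{t\in[0,1]}$ be a $C^2$-continuous family of pairs, convex for $t>0$, with $e_0=f_0|_Z$. Let $\phi_t:=\mathrm{Hor}\circ n_t$. For $t>0$, there exists a homeomorphism $G_t:Y^+\to Y$, equal to the identity outside $Z^+$, such that $\phi_t\circ G_t=\mathrm{Hor}\circ\nu_t$.*

**Proof:** Let $I$ be the set of $t$ for which a *continuous* map $G_t$ with these two properties exists. Collapsing the creases shows that $0\in I$. For positive $t\in I$, $G_t$ is a proper local homeomorphism, and thus a covering. It has one sheet outside a compact set, so it is a homeomorphism. Hence $G_t(Z^+)=Z$ for all $t\in I$.

Small pieces of $f_t$ bound convex sets, uniformly in $t$, so $(t,y)\mapsto(t,\phi_t(y))$ is a local homeomorphism. Near the compact set $[0,1]\times Z$, it has local inverses on balls of a fixed radius. Composing $\mathrm{Hor}\circ\nu_{t'}$ with these perturbs $G_t$ to $G_{t'}$ whenever $t\in I$ and $|t'-t|$ is less than a fixed constant. Thus $I=[0,1]$. $\square$

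**4.2 - The curvature estimate.** A **datum** $(f,w)$ consists of an immersion $f$ of $Y$ into a closed geodesic ball, and a smooth function $w$ on this ball, such that $w\circ f=0$, $\nabla w$ is a positive multiple of $n$ along $f$, and $\mathrm{Hess}\,w>k|\nabla w|$. The principal curvatures of $f$ then exceed $k$.

A **solution** is an immersion $e:Z\to X$ with $\Theta(A)=\theta$ and $e|_\Gamma=f|_\Gamma$. By Lemma 3.1.1(1) and the maximum principle, it lies in the ball and satisfies $w\circ e\leq0$. By Hopf's lemma, $\langle n,\eta\rangle<0$, so $(e,f)$ is a convex pair. We call $e$ **admissible** if this pair has a homeomorphism $G$ as in Lemma 4.1.1.

**Lemma 4.2.1**

*For a smooth family $(f_t,w_t)_{t\in[0,1]}$ of data in a fixed ball, the shape operators of all admissible solutions are uniformly bounded.*

**Proof:** All constants below are uniform in $t$. By Lemma 3.1.1, $L(\log Q+Cw\circ e)>0$ for large $C$, so it suffices to bound $A$ along $\Gamma$. For $\xi$ normal to $f|_\Gamma$, let $B_\xi$ denote the corresponding shape operator of $f|_\Gamma$, which is linear in $\xi$. With respect to $T\Gamma\oplus\mathbb R\eta$,
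$$A=\begin{pmatrix}B_\nu&b\\b^t&a\end{pmatrix},$$
and $B_\nu$ is bounded. Since $B_{\nu+n}>B_n>k$, the length $|\nu+n|$ is bounded below, so that $\beta$ is bounded away from $\pi$.

*Step 1: localisation.* Fix a metric on $Y$ and a small $\epsilon>0$. For $p\in\Gamma$, let $\Gamma_p$ be the $\epsilon$-neighbourhood of $p$ in $\Gamma$, which $f$ embeds. Let $\varrho$ be the distance in $SX$ to $\nu(p)$, and let $U\subseteq Z$ be the component of $\{\varrho\circ\nu<\delta\}$ containing $p$. We claim that, for a uniform $\delta>0$,
$$U\cap\Gamma\subseteq\Gamma_p.\tag{4.2}$$
Given $p'\in U\cap\Gamma$, consider two paths in $Z^+$. The first waits at $p$ and then follows its crease. The second runs in $U$ from $p$ to $p'$ and then follows the crease of $p'$. Since $n=\nabla w/|\nabla w|$, and since $\beta$ stays away from $\pi$, their images under $\nu$ are uniformly close for small $\delta$. So too are their images under $\mathrm{Hor}\circ\nu=\phi_t\circ G$. However, points of $Z$ at distance exactly $\epsilon$ have images under $\phi_t$ a definite distance apart. The images of the two paths under $G$ start together, and so remain less than $\epsilon$ apart. They end at $p$ and $p'$, which proves (4.2).

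Now let $F$ be a function on $\{\varrho\leq\delta\}$, bounded in $C^2$, such that $F\circ\nu\leq F(\nu(p))$ on $U\cap\Gamma$. By Lemma 3.1.1, for $C_2\gg C_1\gg1$, the function
$$F\circ\nu-F(\nu(p))-C_1\varrho^2\circ\nu+C_2\,w\circ e$$
is $L$-subharmonic on $U$ and non-positive on its boundary. It vanishes at $p$, so
$$\partial_\eta(F\circ\nu)(p)\leq C.\tag{4.3}$$

*Step 2: the bound for $b$.* Let $V$ be a vector field on $X$ tangent to $f(\Gamma_p)$. By (4.2), we may apply (4.3) to $F(\xi):=\pm\langle\xi,V\rangle$. This bounds $\langle A\eta,V\rangle$, and hence $b$.

*Step 3: the bound for $a$.* Let $F(\xi)$ be the sum of the angles of $B_\xi$. Taking the argument of $\det(A+i\lambda)$ gives
$$\pi/2-F(\nu)=\arg\left(a+i\lambda-b^t(B_\nu+i\lambda)^{-1}b\right).$$
The number in parentheses has real part $a+O(1)$ and imaginary part in $[\lambda,C]$. Thus $a$ is large exactly when $F(\nu)$ is close to $\pi/2$. It therefore suffices to bound $a$ at a point $p$ maximising $F\circ\nu$ over $\Gamma$, and we may suppose that $\alpha:=\pi/2-F(\nu(p))>0$ is small.

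Extend $F$ from the unit normal bundle of $f(\Gamma_p)$ to a neighbourhood of $\nu(p)$. By (4.3) and Step 2, $aF'\leq C$, where $F'$ is the derivative of $F(\cos s\,\nu+\sin s\,\eta)$ at $s=0$. Let $P':=\lambda^2(\lambda^2+B_\nu^2)^{-1}$. By (2.1) and (4.1), and since $B_n\geq k+c$,
$$\lambda\sin\beta\,F'=\mathrm{Tr}\big(P'(B_n-\cos\beta\,B_\nu)\big)\geq(k+c)\mathrm{Tr}P'-\mathrm{Tr}(P'B_\nu).$$
By Lemma 2.1.1, applied to $\alpha$ and the $d-1$ angles of $B_\nu$, the right side is at least $cd\sin^2(\pi/2d)-O(\alpha)$. Hence $F'$ has a positive lower bound, and $a$ is bounded. $\square$

**4.3 - The compact Plateau problem.**

**Theorem 4.3.1**

*If $f:Y\to S_\rho$ is a local diffeomorphism, and $n$ is the outward normal, then the datum $(f,\cosh r-\cosh\rho)$ has an admissible solution.*

**Proof:** *Step 1: continuation.* Consider a smooth family of data, with a solution at $t=0$ whose pair is the end of a family as in Lemma 4.1.1. We claim that it extends to a continuous family of solutions over $[0,1]$. By Lemma 4.1.1, every solution so reached is admissible.

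Under a normal variation $\varphi\nu$, we have $\lambda\dot\Theta=-L\varphi+\mathrm{Tr}(P(\mathcal R-A^2))\varphi$. By (2.2), the last coefficient is positive, so this operator is invertible with Dirichlet conditions. By the implicit function theorem, every solution continues, locally uniquely, to nearby values of $t$.

Now consider admissible solutions at times $t_j\to t$. By Lemma 4.2.1 and (4.2), they are covered by graphs, bounded in $C^2$, over discs and half-discs of a fixed size. By (2.1), $\Theta$ is concave on positive matrices, so (E1) bounds these graphs in every $C^m$. The equation and the upper bound for $A$ also give $A\geq c>0$. Consequently, the image under $\mathrm{Hor}\circ\nu$ of an interior disc of fixed size contains a ball of fixed size. Since $\mathrm{Hor}\circ\nu=\phi_{t_j}\circ G$ has bounded multiplicity on $Z$, boundedly many graphs suffice. After reparametrisations fixing $\Gamma$, a subsequence therefore converges smoothly to a solution at time $t$. By local uniqueness, its continuation passes through the given solutions for large $j$. This proves the claim.

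*Step 2: shrinking the datum.* Choose connected open sets $Z\subseteq Y_0\Subset Y_1\Subset Y$, and a point $x_0\in S_\rho$. Since $d\geq2$, an isotopy of $Y_1$ carries the finite set $f^{-1}(x_0)\cap Y_1$ out of $\overline Y_0$. Precomposing with the inverse isotopy deforms $f|_{\overline Y_0}$ to an immersion which omits $x_0$. We then contract $S_\rho\setminus\{x_0\}$ towards a point $p$. Henceforth we replace $Y$ by $Y_0$.

Take normal coordinates $(x,z)\in\mathbb R^d\times\mathbb R$ at $p$, with $\partial_z=\nabla r$ at $p$. We have found a bounded immersion $\iota:Y\to\mathbb R^d$ such that, for all small $\epsilon$, $f$ is homotopic through immersions in $S_\rho$ to the immersion with $x$-coordinate $\epsilon\iota$. For $a>k$, let
$$w_0:=z+\tfrac a2(|x|^2+z^2),\qquad w_1:=\frac{\cosh r-\cosh\rho}{\sinh\rho},\qquad w_t:=(1-t)w_0+tw_1.$$
At $p$, we have $w_t=0$, $\nabla w_t=\partial_z$ and $\mathrm{Hess}\,w_t>k$. For small $\epsilon$, the lifts $f_t$ of $\epsilon\iota$ to the graphs $\{w_t=0\}$ thus form a family of data in a small ball. By Step 1, applied to this family and then to the homotopy in $S_\rho$, it remains only to treat $(f_0,w_0)$, for one $a>k$ and all small $\epsilon$.

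*Step 3: the first solution.* Use $x=\iota$ as local coordinates on $Z$, and seek $e=(\epsilon x,-\epsilon^2v)$. Its shape operator is a smooth function of $(\epsilon,x,v,Dv,D^2v)$, equal to $D^2v$ at $\epsilon=0$. The immersion $f_0$ corresponds to a function $v_0$, smooth in $(\epsilon,a)$, which equals $a|x|^2/2$ at $\epsilon=0$. For $(\epsilon,a)=(0,k)$, the Dirichlet problem is solved by $v=k|x|^2/2$, and its linearisation is a multiple of the laplacian.

The implicit function theorem gives a solution $v$, close to $k|x|^2/2$, for $a>k$ close to $k$ and $\epsilon>0$ small. By Hopf's lemma, $v-v_0$ has positive inward derivative along $\Gamma$. The graphs of $(1-s)v_0+sv$ are ISC, and thus form with $f_0$ a family of pairs as in Lemma 4.1.1. $\square$

**4.4 - Existence.**

**Theorem 4.4.1**

*Every problem $(Y,\phi)$ not of finite type $0$ or $1$ carries a complete $k$-front.*

**Proof:** The manifold $Y$ is non-compact. Give it the smooth structure and orientation pulled back from $S_oX$, and exhaust it by compact connected smooth domains $Z_j$. Choose $\rho_j\to\infty$ so that the closed $4$-neighbourhood of $Z_j$, for the metric induced by $p_{\rho_j+1}\circ\phi$, is compact. Apply Theorem 4.3.1 to $Z_j$ and $f=p_{\rho_j}\circ\phi$, and transport the creased front to $Y$ by means of $G$.

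We obtain fronts $\nu_j$ over $(Y,\phi)$ which are $k$-fronts on the complement $Y_j$ of the creases in $Z_j$. Outside $Y_j$, $e_j$ takes values in $S_{\rho_j}$. Outside $Z_j$, $\nu_j$ is the normal of this sphere. Closed balls of radius $4$ about points of $Z_j$ are therefore compact, and the shadows of these points lift, by Lemma 2.3.1.

We claim that, along any subsequence,
$$y_j\to y\ \text{ and }\ e_j(y_j)\to\zeta\in\partial_\infty X\quad\Longrightarrow\quad u_j(y_j)\to+\infty\ \text{ and }\ \zeta=\phi(y).\tag{4.4}$$
Indeed, suppose that $u_j(y_j)$ is bounded above along a further subsequence. By Lemma 2.3.2(1), $\zeta\neq\phi(y)$, and the members of an exhaustion of $\partial_\infty X\setminus\{\zeta\}$ all lift through $y$. Their union then lifts, contrary to Lemma 2.3.2(2). The second conclusion follows from the first by (H2).

Next, the creases leave every compact set. Otherwise, along a subsequence, there are creases through points $y_j\to y$. Each reaches $\partial Z_j$, and so meets the boundary of a small ball about $y$ at a point $y'_j$. We may suppose that $y_j'\to y'$, where $\phi(y')\neq\phi(y)$. Since $e_j(y_j)=e_j(y'_j)\in S_{\rho_j}$, this contradicts (4.4).

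Thus the $Y_j$ eventually contain $Y$. For each $y$, Corollary 2.4.3 bounds $u_j(y)$ above, so that $e_j(y)$ is bounded, by (4.4). As $\rho_j\to\infty$, the closed unit ball about $y$ eventually lies in $Y_j$. Theorem 3.3.1 now gives a limiting $k$-front $\nu$ over $Y$. Every compact subset of a shadow $D(y)$ of $\nu$ eventually lies in the corresponding shadow of $\nu_j$, so $D(y)$ lifts through $y$. By Lemma 2.3.1, $\nu$ is complete. $\square$

**Proof of Theorem 1.2.1:** By Theorems 2.5.1 and 4.4.1, a problem carries a complete $k$-front if and only if it is not of finite type $0$ or $1$, and this front is unique. By Section 2.2, it is tubular exactly when the problem is of finite type $2$. In all other cases it is the normal field of a $k$-hypersurface. $\square$

**4.5 - Dynamical stability.** We have identified $\overline{\mathcal S}_k(X)$ with the set of isomorphism classes of pointed problems not of finite type $0$ or $1$. We now describe its topology in the same terms, by a form of Carathéodory's kernel convergence. Say that $(Y_j,y_j)$ **converges** to $(Y,y)$ if the $Y_j$ eventually contain $Y$, with $y_j\to y$, in such a way that the following holds.

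**(K)** For every pointed problem $(W,w)$ and every $y'\in Y$, if there are morphisms $(W,w)\to(Y_j,y')$ for infinitely many $j$, then there is a morphism $(W,w)\to(Y,y')$.

**Lemma 4.5.1**

*In $\overline{\mathcal S}_k(X)$, this convergence is equivalent to Cheeger–Gromov convergence.*

**Proof:** Suppose that the problems converge, and fix $y'\in Y$. By Corollary 2.4.3, $u_j(y')$ is bounded above. By Lemma 2.3.2 and (K), $e_j(y')$ is then bounded. Thus Theorem 3.3.1 applies to every subsequence. By (K) and Lemma 2.3.1, each limit is complete, and is therefore the front of $Y$. Writing the first levels as normal graphs over that of the limit gives Cheeger–Gromov convergence.

Conversely, let $\Xi_j$ be Cheeger–Gromov convergence maps. The first levels are ISC and converge smoothly, so the maps $\phi_j\circ\Xi_j$ are locally injective, uniformly in $j$, and converge to $\phi$. On any compact set, the local maps $(\phi_j\circ\Xi_j)^{-1}\circ\phi$ thus eventually join to form an embedding close to the identity. Composing with $\Xi_j$ shows that the $Y_j$ eventually contain $Y$, with $y_j\to y$.

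Let $m_j:W\to Y_j$ be as in (K), and let $W'\ni w$ be connected, open and relatively compact. For $w'\in W'$, the shadows of the points $m_j(w')$ contain balls of a fixed radius about their images in $\partial_\infty X$. Indeed, along any sequence of such points, we may suppose that $e_j$ either converges in $X$, in which case this is clear, or tends to an ideal point, in which case it follows from Corollary 2.4.3 and Lemma 2.3.2(1). By Lemma 2.3.1, $m_j(W')$ thus has bounded diameter. By Cheeger–Gromov convergence, it eventually lies in $Y$. Exhausting $W$ proves (K). $\square$

**Proof of Theorem 1.1.1:** Define $\Psi(Y,\phi,y):=(Y,\psi\circ\phi,y)$. This bijection preserves leaves and finite type, and satisfies $\Phi\circ\Psi=\psi\circ\Phi$. It is a homeomorphism by Lemma 4.5.1.

For uniqueness, it suffices to show that a leaf-preserving homeomorphism $\Psi$ of $\overline{\mathcal S}_k(X)$ with $\Phi\circ\Psi=\Phi$ is the identity. As in any lamination, $\Psi$ restricts to homeomorphisms between leaves. If $Y$ has no non-trivial automorphism, then the leaf of $\mathcal P:=(Y,y)$ is $Y$ itself, so that $\Psi^{-1}$ induces a pointed morphism $\Psi(\mathcal P)\to\mathcal P$.

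Such points $\mathcal P$ are dense. Indeed, any $Y$ is the limit of the interiors of an exhaustion by compact connected smooth domains, each with one distant point removed. An automorphism of such a set is an isometry of the pulled-back round metric. It fixes the only puncture, and is therefore the identity.

By (K), the existence of a pointed morphism is a closed relation. There is thus a morphism $\Psi(\mathcal P)\to\mathcal P$ for every $\mathcal P$, and likewise one in the opposite direction. These are mutually inverse, so $\Psi(\mathcal P)=\mathcal P$. $\square$

## A - Bibliography.

[1] Ahlfors L. V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.*, **43**, (1938), 359–364

[2] Anderson M. T., The Dirichlet problem at infinity for manifolds of negative curvature, *J. Diff. Geom.*, **18**, (1983), 701–721

[3] Anderson M. T., Schoen R., Positive harmonic functions on complete manifolds of negative curvature, *Ann. Math.*, **121**, (1985), 429–461

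[4] Ballmann W., Gromov M., Schroeder V., *Manifolds of Nonpositive Curvature*, Birkhäuser, (1985)

[5] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second order elliptic equations III, *Acta Math.*, **155**, (1985), 261–301

[6] Chen J., Warren M., Yuan Y., A priori estimate for convex solutions to special Lagrangian equations and its application, *Comm. Pure Appl. Math.*, **62**, (2009), 583–595

[7] Collins T. C., Picard S., Wu X., Concavity of the Lagrangian phase operator and applications, *Calc. Var. PDE*, **56**, (2017), arXiv:1607.07194

[8] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, arXiv:0706.2314

[9] Gilbarg D., Trudinger N. S., *Elliptic Partial Differential Equations of Second Order*, Springer, (2001)

[10] Krylov N. V., Boundedly nonhomogeneous elliptic and parabolic equations in a domain, *Izv. Akad. Nauk SSSR Ser. Mat.*, **47**, (1983), 75–108

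[11] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, (1994), 89–129

[12] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *G.A.F.A.*, **7**, (1997), 496–534

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[14] Qiu G., Zhou X., A priori interior estimates for special Lagrangian curvature equations, arXiv:2407.15159

[15] Smith G., Special Lagrangian curvature, *Math. Ann.*, **355**, (2013), 57–95

[16] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier*, **70**, (2020), 1–66

[17] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670

[18] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.*, **175**, (1995), 151–164

[19] Yau S.-T., A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.*, **100**, (1978), 197–203

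[20] Yuan Y., A Bernstein problem for special Lagrangian equations, *Invent. Math.*, **150**, (2002), 117–125

[21] Yuan Y., Global solutions to special Lagrangian equations, *Proc. Amer. Math. Soc.*, **134**, (2006), 1355–1358
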